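\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\proj}{\mathbb{P}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Torsion specializations of higher Chow cycles]{Torsion specializations of higher Chow cycles on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Sato attached a higher Chow cycle of type $(2,1)$ to a plane sextic with two marked nodes, and showed that its indecomposable part is non-torsion for very general members of certain families. We prove that, with finitely many exceptions, it is non-torsion for every sextic whose $K3$ surface has the expected Picard rank $r\leq 18$. The bound $18$ is sharp. This follows from a theorem of Manin--Mumford type for arbitrary families of $(2,1)$-cycles on $K3$ surfaces, in which the real regulator is used to bound heights.
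\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

For a smooth complex projective surface $X$, the higher Chow group $\CH^2(X,1)$ receives a product map from ${\rm Pic}(X)\otimes\C^*$. The image $\xi_{ind}$ of a cycle $\xi$ in the cokernel is its \textit{indecomposable part}. Cycles with $\xi_{ind}\neq0$ have been found on many families of $K3$ surfaces, from the work of M\"uller-Stach \cite{Mu} to \cite{CL}, \cite{CDKL}, \cite{Sa1}, \cite{Sr}. Ma and Sato \cite{MS} constructed explicit families of every generic Picard rank $3\leq r\leq17$, and Sato \cite{Sa2}, \cite{Sa3} extended their method to surfaces with automorphisms of order $4$ and $3$.

These theorems concern very general members. They discard countably many unspecified subvarieties, which might contain all members defined over $\Qb$. Our aim is to show that far less has to be discarded.

By a \textit{marked sextic} we mean a plane sextic $B$ with simple singularities and two ordered nodes $q_1,q_2$, such that the line $\overline{q_1q_2}$ meets $B$ in two further distinct points. Let $X_B$ be the minimal resolution of the double plane branched along $B$. The curve $Z_0$ over the line and the exceptional curve $Z_1$ over $q_1$ are smooth and rational, and they meet in two points $p_0,p_\infty$. The cycle of Ma and Sato is
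\begin{equation*}
\xi_B=(Z_0,f_0)+(Z_1,f_1),\qquad {\rm div}(f_0)=(p_0)-(p_\infty)=-{\rm div}(f_1).
\end{equation*}
Its indecomposable part is well defined up to sign. The exceptional curves and the class of a line span a lattice of rank $r(B)=1+\mu(B)$, where $\mu(B)$ is the total Milnor number. Hence the Picard rank satisfies $\rho(X_B)\geq r(B)$.

\begin{theorem}\label{thm: sextic}
Up to projective equivalence, there are only finitely many marked sextics $B$ such that $\rho(X_B)=r(B)\leq18$ and $(\xi_B)_{ind}$ is torsion.
\end{theorem}

The very general member of each family of \cite{MS} has $\rho(X_B)=r(B)=r$, so this contains the main theorem of \cite{MS}. Our proof is independent of theirs and covers all configurations of simple singularities. Finiteness fails if $18$ is replaced by $19$, and also if the condition $\rho(X_B)=r(B)$ is dropped (\S\ref{ssec: example}).

Most of the argument does not depend on the particular cycle. Let $S$ be a smooth irreducible variety over $\Qb\subset\C$ with $\dim S>0$, and let $\mathfrak X\to S$ be a smooth projective family of $K3$ surfaces $X_s$ whose period map has discrete fibers. Let $\Lambda\subset\NS(X_s)$ be the N\'eron--Severi lattice of the geometric generic fiber. Let $\xi\in\CH^2(\mathfrak X,1)$. We write $\nu_{tr}$ for the transcendental regulator, as in \cite[\S3.3]{MS}.

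\begin{theorem}\label{thm: main}
Suppose that $\nu_{tr}(\xi_s)$ is non-torsion for very general $s\in S(\C)$. Then there is a dense Zariski open set $S^\circ\subset S$ such that $\xi_s$ is non-torsion modulo $\Lambda\otimes\C^*$ for every $s\in S^\circ(\C)$. In particular, $(\xi_s)_{ind}$ is non-torsion for every $s\in S^\circ(\C)$ with $\rho(X_s)={\rm rk}\,\Lambda$.

Moreover, let $\Sigma$ be the set of all $s\in S^\circ(\C)$, of any Picard rank, for which $(\xi_s)_{ind}$ is torsion. Then the following hold.
\begin{enumerate}
\item $\Sigma\subset S(\Qb)$.
\item Every subset of $\Sigma$ of bounded height is finite.
\item On an irreducible $\Qb$-subvariety $Y\subset S^\circ$, only finitely many points of $\Sigma$ have the generic Picard rank of $Y$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor: MS}
The parameter space of each family of \cite{MS} has a dense Zariski open set on which $(\xi_u)_{ind}$ is non-torsion, except possibly when the surface is both defined over $\Qb$ and of Picard rank $>r$.
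\end{corollary}

The ideal statement would be that $\Sigma$ is finite, so that $(\xi_s)_{ind}$ is non-torsion on a whole Zariski open set. We do not prove this. By (2), what is missing is a height bound that is uniform over all Noether--Lefschetz loci. We also do not determine the finite set in Theorem \ref{thm: sextic}.

Theorem \ref{thm: main} is an analogue of the relative Manin--Mumford theorem for sections of abelian schemes, due to Masser--Zannier \cite{MZ} and Gao--Habegger \cite{GH}. For normal functions, the positive-dimensional part of the torsion locus was studied by Kerr--Tayou \cite{KT}, Gao--Zhang \cite{GZ} and Hain \cite{Ha}. Assertion (1) is of the same nature as those results. The main issue here is the isolated torsion points, whose finiteness is mentioned as an expectation in \cite{KT}. The relevant Jacobians have a part of Hodge type $(-2,0)$, so they do not form a mixed Shimura variety.

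We follow the strategy of Pila and Zannier \cite{PZ}, which needs two arithmetic inputs. The first is a height bound. The norm of the real regulator gives a plurisubharmonic function on $S(\C)$. From it we obtain a regular function on $S$ that is small at every place where a torsion point is near infinity, and we conclude by the product formula, as in Runge's method. The use of a semipositive form and a volume estimate to bound heights is modeled on Dimitrov--Gao--Habegger \cite{DGH}. The second input is a polynomial bound for the order of torsion. We derive it from isogeny estimates for the Kuga--Satake variety.

In \S\ref{sec: ext} we recall the extension attached to $\xi$. In \S\ref{sec: split} we treat subvarieties along which it splits. The two arithmetic inputs are proved in \S\ref{sec: height} and \S\ref{sec: Galois}, and Theorem \ref{thm: main} is proved in \S\ref{sec: count}. In \S\ref{sec: sextic} we return to plane sextics.

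\section{Higher Chow cycles and extensions}\label{sec: ext}

This section fixes the notation used up to \S\ref{sec: count}. To \textit{shrink} $S$ means to replace it by a dense open set or a connected finite \'etale cover. This is harmless for Theorem \ref{thm: main}. All data are defined over a number field $K$, which we enlarge when necessary.

\subsection{The extension attached to a family}

After shrinking, $\Lambda$ is constant. Let $T=\Lambda^\perp\subset H^2(X_s,\Z)$, of rank $m$, and let $Q$ be the cup product on $T$. Represent $\xi$ as $\sum(Z_j,f_j)$. Let $Z$ be the union of the $Z_j$ and of some divisors whose classes generate $\Lambda$. After shrinking, $(\mathfrak X,Z)$ is equisingular over $S$, and the components of $Z_s$ have classes in $\Lambda$. We pull back the Gysin sequence
\begin{equation*}
0\to T^\vee\to H^2(X_s-Z_s,\Z)\to H^3_{Z_s}(X_s,\Z)\to0
\end{equation*}
along the class of $\sum(Z_j,f_j)$, and obtain
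\begin{equation*}
0\to T^\vee\to E\to\Z(-2)\to0.
\end{equation*}
The class of this extension at $s$ is, up to sign, the projection of the regulator of $\xi_s$ (see \cite{Ja}). Being of geometric origin, $E$ is an admissible variation of mixed Hodge structure. Its filtered de Rham bundle is defined over $K$. Also $E\otimes\Z_\ell$ is an \'etale local system on $S_K$, which extends to an integral model away from finitely many primes.

A vector of $E$, with any coefficients, is called a \textit{lift} if it maps to $1$. Thus $F^2E_s$ is spanned by the class $\omega$ of a holomorphic $2$-form and a lift.

\begin{lemma}\label{lem: lift}
Let $s\in S(\Qb)$. Suppose either that $\xi_s$ is torsion modulo $\Lambda\otimes\C^*$ and $L=0$, or that $(\xi_s)_{ind}$ is torsion and $L=\NS(X_s)_\Q\cap T_\Q$. Then $E_{s,\Q}/L$ contains a lift which lies in $F^2$ and is fixed by $\Gal(\Qb/K(s))$ in $(E_{s,\Q}/L)\otimes\Q_\ell(2)$ for every $\ell$.
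\end{lemma}

\begin{proof}
Enlarge $Z_s$ so that its components span $\Lambda_\Q\oplus L$. After subtracting a decomposable cycle supported on $Z_s$, the cycle $\xi_s$ vanishes in $\CH^2(X_s,1)_\Q$. By localization, it is the boundary of an element of $\CH^2(X_s-Z_s,2)_\Q$. The class of this element is a rational lift in $F^2$. The element is defined over a finitely generated field, so the lift is fixed by an open subgroup of the Galois group. By weights, no nonzero vector of $H^2(X_s,\Q_\ell(2))$ or of a subquotient has this property. Hence the lift is unique, and it is fixed by the whole group.
\end{proof}

\subsection{The Kuga--Satake variety}\label{ssec: KS}

Let $P\supset T$ be the primitive lattice of a polarization. After shrinking, there is a polarized abelian scheme $\mathcal A\to S_K$ such that $H_1(\mathcal A_s,\Z)$ is the Clifford algebra of $P$. The Galois groups act on the Tate modules by left multiplication through ${\rm GSpin}(P)$. Left multiplication by vectors gives an embedding
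\begin{equation*}
T(1)\hookrightarrow\End(H_1(\mathcal A_s,\Z))
\end{equation*}
of variations of Hodge structure and of \'etale local systems (see \cite{MP}).

\begin{lemma}\label{lem: rank}
Let $s\in S(\Qb)$, and let $N$ be the monodromy operator of inertia at a finite place not dividing $\ell$. Then $N$ has rank $\leq2$ on $T\otimes\Q_\ell$.
\end{lemma}

\begin{proof}
Regard $N$ as an element of $\wedge^2P_{\Q_\ell}$ inside the Clifford algebra. By Grothendieck's semistable reduction theorem for $\mathcal A_s$, its square there is zero. The degree $4$ part of the square is $N\wedge N$. Hence $N$ is decomposable.
\end{proof}

\section{Split subvarieties}\label{sec: split}

From here until the end of \S\ref{sec: count} we assume the hypothesis of Theorem \ref{thm: main}. This section deals with positive-dimensional families of torsion specializations. It is close to \cite{KT}, and Proposition \ref{prop: split} is an instance of the geometric Zilber--Pink principle of \cite{BU}.

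Let $Y\subset S_\C$ be an irreducible subvariety of positive dimension. On its smooth locus, let $L_Y\subset T_\Q$ be the local system of classes that remain Hodge along $Y$. Put
\begin{equation*}
T_Y=L_Y^\perp\simeq T_\Q/L_Y,\qquad m_Y=\dim T_Y,\qquad E_Y=E_\Q/L_Y.
\end{equation*}
We say that $Y$ is \textit{split} if the variation $E_Y$ splits. There are only countably many rational lifts, and at most one lies in $F^2$. So $Y$ is split if and only if $\nu_{tr}(\xi_y)$ is torsion for very general $y\in Y$.

Call $s\in S(\C)$ \textit{generic} if $\NS(X_s)=\Lambda$ and $\nu_{tr}(\xi_s)$ is non-torsion. Very general points are generic. If $Y$ contains a generic point, then $L_Y=0$ and, by continuity, $Y$ is not split.

Let $\mathcal D_Y$ be the variety of planes $\C\omega+\C x\subset E_{Y,\C}$, where $x$ is a lift and $\omega\in T_{Y,\C}$ is nonzero and isotropic. Since $F^2$ determines the Hodge filtration, this is the target of the local period map of $E_Y$. For a subspace $L\subset T_{Y,\C}$ and a lift $x_0$, put
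\begin{equation*}
V(L,x_0)=\{\,\C\omega+\C x\in\mathcal D_Y \mid \omega\perp L,\ x\in x_0+L\,\}.
\end{equation*}
If $L^\perp$ is not totally isotropic, then
\begin{equation}\label{eqn: dim V}
\dim V(L,x_0)\leq(m_Y-\dim L-2)+\dim L=m_Y-2.
\end{equation}

\begin{lemma}\label{lem: AS}
Let $\gamma$ be a nonconstant holomorphic disc in $S(\C)$, with Zariski closure $Y$. If the period image of $\gamma$ lies in a subvariety $W\subset\mathcal D_Y$ of dimension $<m_Y$, then $Y$ is split.
\end{lemma}

\begin{proof}
Let $G$ be the connected algebraic monodromy group of $E_Y$. The kernel of its action on $T_Y$ is a subspace $V\subset T_Y$. By \cite{An}, $G$ is normal in the generic Mumford--Tate group, so $V$ is a Hodge substructure at a very general point. There $T_Y$ is simple, so $V=0$ or $V=T_Y$.

Suppose that $V=T_Y$. Since the period map of $T_Y$ has discrete fibers, the $G(\C)$-orbit of a period point in $\mathcal D_Y$ has dimension at least $\dim Y+m_Y-1$. The mixed Ax--Schanuel theorem (\cite{Ch}, \cite{GK}) says that the graph of the period map over a Zariski dense disc has Zariski closure of dimension greater than that of this orbit. The closure lies in $Y\times W$, so $\dim W\geq m_Y$, contrary to the assumption.

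Hence $V=0$. Then $G$ is semisimple, so it fixes a lift. It fixes no nonzero vector of $T_Y$, because such vectors would form a constant Hodge substructure. By the theorem of the fixed part \cite{SZ}, the fixed line splits $E_Y$.
\end{proof}

\begin{proposition}\label{prop: split}
All split subvarieties lie in one proper closed $\Qb$-subvariety of $S$.
\end{proposition}

\begin{proof}
Let $\mathcal P\to S$ be the frame bundle of the de Rham bundle of $E$, with structure group ${\rm O}(T)\ltimes T$. The connection gives a foliation of $\mathcal P$, and $F^2$ gives a morphism $\Phi\colon\mathcal P\to\mathcal D_S$. Both are algebraic over $\Qb$. Fix a lift $x_0$ and, for each $0\leq k\leq m-2$, a nondegenerate $k$-dimensional subspace $L_k\subset T_{\Qb}$.

Let $\mathcal P_k$ be the set of points at which the leaf meets $\Phi^{-1}V(L_k,x_0)$ in positive dimension. This means that for every $\mu$ the local ring of the intersection has length $\geq\mu$ modulo the $\mu$-th power of its maximal ideal. These are closed algebraic conditions on jets, so $\mathcal P_k$ is Zariski closed and defined over $\Qb$.

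By Witt's theorem, the smooth locus of a split subvariety $Y$ lies in the image of $\mathcal P_k$ for $k=\dim L_Y$. By \eqref{eqn: dim V} and Lemma \ref{lem: AS}, this image contains no generic point. Being constructible, it is not Zariski dense.
\end{proof}

\section{Heights of torsion points}\label{sec: height}

We call $s\in S(\Qb)$ a \textit{torsion point} if $\xi_s$ is torsion modulo $\Lambda\otimes\C^*$. The goal of this section is the following bound.

\begin{proposition}\label{prop: height}
Outside a proper closed subvariety of $S$, the torsion points have bounded height.
\end{proposition}

\subsection{The real regulator}

There is a unique lift $x^{can}\in F^2E_s$ whose imaginary part, a vector of $T_\R$, has type $(1,1)$. This imaginary part is the real regulator. We put
\begin{equation*}
\varphi=-Q(\im x^{can},\im x^{can})\geq0,\qquad g=\sqrt{1+\varphi}.
\end{equation*}
By Lemma \ref{lem: lift}, $\varphi$ vanishes at torsion points.

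\begin{lemma}\label{lem: psh}
The function $g$ is plurisubharmonic, and $dd^cg$ is positive definite at some point.
\end{lemma}

\begin{proof}
Restrict to a disc with coordinate $z$. By Griffiths transversality we can choose a holomorphic lift $x(z)\in F^2$ with $x(0)=x^{can}(0)$ and $x'(0)$ of type $(1,1)$. Put $u=\im x$ and $h=Q(u,\omega)$. Then
\begin{equation*}
\varphi=-Q(u,u)+\frac{2|h|^2}{Q(\omega,\bar\omega)},\qquad
x^{can}=x-\frac{2i\bar h}{Q(\omega,\bar\omega)}\,\omega.
\end{equation*}
At $z=0$ we have $h=\bar\partial h=0$. Writing $\|x'\|^2=-Q(x',\overline{x'})$, we get
\begin{equation*}
\partial\bar\partial\varphi=\frac{\|x'\|^2}{2}+\frac{2|\partial h|^2}{Q(\omega,\bar\omega)},\qquad
|\partial\varphi|^2=|Q(u,x')|^2\leq\varphi\|x'\|^2
\end{equation*}
at $z=0$. Therefore
\begin{equation*}
\partial\bar\partial g=\frac{\partial\bar\partial\varphi}{2g}-\frac{|\partial\varphi|^2}{4g^3}
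\geq\frac{\|x'\|^2}{4g^3}+\frac{|\partial h|^2}{g\,Q(\omega,\bar\omega)}\geq0.
\end{equation*}
If the left side vanishes, then $dx^{can}=0$ at $z=0$.

Suppose that $dd^cg$ is degenerate everywhere. On the open set where its rank is maximal, its kernel is a foliation by complex submanifolds, and $x^{can}$ is constant on each leaf. The period image of a leaf then lies in $V(0,x^{can})$. For a leaf through a generic point, this contradicts Lemma \ref{lem: AS}.
\end{proof}

\subsection{Behavior at the boundary}

Shrink $S$ so that it is affine and $E/3E$ is constant. The local monodromies are then unipotent. By blowing up over the boundary of a projective closure, we obtain a smooth projective compactification $\bar S$ with simple normal crossing boundary $D=\sum D_i$. We may assume that each intersection $D_I=\bigcap_{i\in I}D_i$ is irreducible or empty, and that some divisor $A\geq D$ supported on $D$ is very ample.

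Let $\mathcal C$ be the union of the coordinate cones $\R_{\geq0}^I$ with $D_I\neq\emptyset$. Put $|w|=\sum w_i$ and $\Delta=\{w\in\mathcal C\mid|w|=1\}$. Near $D_I$ we have commuting logarithms of monodromy $N_i\colon E_\Q\to T_\Q$ for $i\in I$. We write
\begin{equation*}
N(w)=\sum w_iN_i,\qquad B_w(x,x')=Q(N(w)x,N(w)x').
\end{equation*}

Take a small polydisc around a point of $D$, with local equations $t_i$ of the $D_i$. Put $z_i=\log t_i/2\pi i$ and $y_i=\im z_i$. By admissibility \cite{Ka}, $F^2E$ is spanned by $\omega=e^{N(z)}\omega_\infty$ and $e^{N(z)}x_\infty$, where the nonzero vector $\omega_\infty$ and the lift $x_\infty$ are holomorphic on the whole polydisc. Write
\begin{equation*}
x^{can}=e^{N(z)}(x_\infty+c\,\omega_\infty)=e^{N(z)}(p+iq),
\end{equation*}
with $p$ a real lift and $q\in T_\R$.

\begin{lemma}\label{lem: boundary}
The form $B_w$ is positive semidefinite on $T_\R$. On a sufficiently small polydisc, $p$ and $q$ are bounded, and
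\begin{equation}\label{eqn: growth}
\varphi\leq-B_y(p,p)+O(1+|y|).
\end{equation}
If $\varphi=0$ at a point, then $N(y)p=-q$ there.
\end{lemma}

\begin{proof}
The real operator $e^{N({\rm Re}\,z)}$ plays no role, so we replace $N(z)$ by $iN$, where $N=N(y)$.

We first describe $T$. Suppose that $\sum N_i$ is nonzero on $T$. Let $e$ be a nonzero rational vector in the lowest step of its weight filtration. This step is an isotropic line or plane, and each $N_i$ lowers the filtration by two. Hence
\begin{equation*}
N_iu=Q(u,e)a_i-Q(u,a_i)e\qquad(u\in T)
\end{equation*}
for some $a_i\in e^\perp/e$. The limit mixed Hodge structure shows that $Q(\omega_\infty(0),e)\neq0$. Normalize $Q(\omega_\infty,e)=1$. Then
\begin{equation*}
Q(\omega,\bar\omega)=2Q(\eta,\eta),\qquad \eta=\im\omega_\infty+\sum y_ia_i\ \in\ (e^\perp/e)_\R .
\end{equation*}
By the nilpotent orbit theorem, $\im\omega_\infty(0)+\sum y_ia_i$ lies in one half of the open positive cone of this Lorentzian space whenever all $y_i$ are large. So the $a_i$ lie in the closure of that half. This gives the first assertion, and also
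\begin{equation}\label{eqn: Hodge norm}
Q(\omega,\bar\omega)\gg1+\sum_{N_i|_T\neq0}y_i+\sum_{N_iN_j|_T\neq0}y_iy_j,
\end{equation}
because $N_iN_j|_T\neq0$ if and only if $Q(a_i,a_j)>0$. If $\sum N_i$ vanishes on $T$, then so does each $N_i$, and both statements are clear.

Next consider $E$. For $w\in\Z_{\geq0}^I$, the relative weight filtration of $N(w)$ has weights in $[0,4]$, and in $[1,4]$ if $N(w)^2|_T=0$. Hence $N(w)^3=0$, so all triple products of the $N_i$ vanish. Moreover, $N_iN_j|_T=0$ implies $N_iN_j=0$. This is clear if $a_i$ or $a_j$ is zero. Otherwise $a_i,a_j$ are proportional and isotropic, so $(w_iN_i+w_jN_j)^2$ vanishes on $T$, and therefore on $E$, for all $w_i,w_j\geq0$.

The equation $Q(\im x^{can},\omega)=0$ now reads
\begin{equation*}
\bar c\,Q(\omega,\bar\omega)=Q(x_\infty-\bar x_\infty,\omega_\infty)+2i\,Q(N\bar x_\infty,\omega_\infty)+2Q(N^2\bar x_\infty,\omega_\infty).
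\end{equation*}
If $N_i|_T=0$, then $N_i\bar x_\infty=N_ix_\infty$. Transversality gives
\begin{equation*}
Q(N_ix_\infty+2\pi i\,t_i\partial_{t_i}x_\infty,\ \omega_\infty)=0,
\end{equation*}
so such an index contributes $O(y_i|t_i|)=O(1)$. All other terms are dominated by the right side of \eqref{eqn: Hodge norm}. Thus $c$, $p$, $q$ are bounded.

Finally, $\im x^{can}=q+Np-N^2q/2$. Since $N^3=0$, we obtain
\begin{equation*}
\varphi=-B_y(p,p)-B_y(q,q)-2Q(q,Np)-Q(q,q),
\end{equation*}
which gives \eqref{eqn: growth}. If $\im x^{can}=0$, applying $N^2$ gives $N^2q=0$, and so $Np=-q$.
\end{proof}

\subsection{An auxiliary function}

Let $\Delta_0\subset\Delta$ be the closed set where $B_w$ is positive semidefinite on all of $E_\R$. For $w\in\mathcal C$ let $\ord_w$ be the monomial valuation with $\ord_w(t_i)=w_i$. For fixed $f\neq0$, the function $w\mapsto\ord_w(f)$ is piecewise linear and concave on each cone.

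\begin{lemma}\label{lem: Runge}
There is a nonzero regular function $f$ on $S$, defined over $\Qb$, such that $\ord_w(f)>0$ for all $w\in\Delta_0$.
\end{lemma}

\begin{proof}
Cover $D$ by finitely many polydiscs as above. By \eqref{eqn: growth}, there is an integer $C\geq 1$ with $g\leq C|y|+O(1)$. For every rational $0<\delta<1$ there is also a neighborhood $\mathcal U$ of $\Delta_0$ such that $g\leq\delta|y|+O(1)$ whenever $y/|y|\in\mathcal U$.

Take a regular projective subdivision of $\mathcal C$ so fine that every simplex meeting $\Delta_0$ lies in $\mathcal U$. Let $\tilde S\to\bar S$ be the corresponding toroidal blow-up. Its boundary divisors $\tilde D_j$ correspond to primitive vectors $w^j$. Put $c_j=\delta$ if $w^j/|w^j|$ is a vertex of a simplex meeting $\Delta_0$, and $c_j=C$ otherwise. Let
\begin{equation*}
\mathcal L=\sum c_j|w^j|\tilde D_j .
\end{equation*}
Near a smooth point of the boundary, with local equation $\tau$ of $\tilde D_j$, the function $g+c_j|w^j|\log|\tau|$ is plurisubharmonic and bounded above. It therefore extends across $\tilde D_j$. Plurisubharmonic functions also extend across sets of codimension two. So $dd^cg$ extends to a closed positive current in the class of $\mathcal L$. By \cite[Theorem 1.2]{Bo}, the volume of a class is at least the Monge--Amp\`ere mass of the absolutely continuous part of such a current. With $n=\dim S$, Lemma \ref{lem: psh} gives
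\begin{equation*}
{\rm vol}(\mathcal L)\geq\int_{S(\C)}(dd^cg)^n>0 .
\end{equation*}
This lower bound does not depend on $\delta$.

Choose a function $\pi$ with divisor $A'-A$, where $A'$ is smooth and contains no $D_I$. Then $\ord_w(\pi)\leq-|w|$. For divisible $k$ we have $H^0(k\mathcal L)\subset H^0(\bar S,kCA)$. Vanishing to order $\varepsilon k$ along $A'$ imposes at most $\varepsilon k\cdot h^0(A',kCA|_{A'})=O(\varepsilon k^n)$ conditions on the latter space. Hence there is a rational $\varepsilon>0$, independent of $\delta$, such that for large divisible $k$ the space $H^0(k\mathcal L)$ contains a nonzero function $\pi^{\varepsilon k}f$ with $f$ regular on $S$. We can take $f$ over $\Qb$.

Now choose $\delta<\varepsilon$. Then $\ord_w(f)\geq(\varepsilon-\delta)k$ at the vertices of each simplex meeting $\Delta_0$. By concavity the same holds on $\Delta_0$.
\end{proof}

\subsection{How torsion points approach the boundary}

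We say that $w$ is \textit{null} if some lift lies in the radical of $B_w$. This holds if $N(w)$ kills a lift. By the first assertion of Lemma \ref{lem: boundary}, null points of $\Delta$ belong to $\Delta_0$. The condition defines a constructible subset of $\mathbb A^I$ over $\Q$. That subset can be read off from the $\ell$-adic local monodromy along $D_I$. In particular, it does not depend on the embedding $\Qb\subset\C$.

The next lemma is needed at the places of bad reduction.

\begin{lemma}\label{lem: closure}
Let $N(w)$, $w\in\mathbb A^J$, be a linear family of commuting maps $E_{\Q_\ell}\to T_{\Q_\ell}$ which are skew on $T_{\Q_\ell}$. Let $W\subset\mathbb A^J$ be an irreducible subvariety. Suppose that, for a Zariski dense set of $w\in W(\Q_\ell)$, the map $N(w)$ is nilpotent, kills a lift, and has rank $\leq2$ on $T$. Then every point of $W$ is null for this family.
\end{lemma}

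\begin{proof}
For $w$ in the dense set we have $N(w)E=N(w)T$. If $N(w)^2|_T=0$ throughout $W$, this space is isotropic, so $B_w=0$ on $W$.

Otherwise, fix $N_0=N(w_0)$ in the dense set with $N_0^2|_T\neq0$, and a lift $x$ with $N_0x=0$. For a dense set of $w$, the map $N=N(w)$ satisfies the hypotheses, say with $Nx'=0$, and both $N^2$ and $N_0N$ are nonzero on $T$. On the plane $NT$, the operators $N$ and $N_0$ are nonzero, nilpotent and commuting, hence proportional. From $N_0N(x-x')=0$ we get $N^2(x-x')=0$. Thus $Nx=N(x-x')$ is orthogonal to $NT=NE$. So $B_w(x,\cdot)=0$ on a dense set, and hence on $W$.
\end{proof}

Choose Weil functions $\lambda_i$ for the $D_i$, given at almost all places by an integral model. For a place $v$ of $\Qb$ put $w_v(s)=(\lambda_{i,v}(s))_i$. In the rest of this section, $O(1)$ denotes a bound which depends only on the place of $K$ under $v$ and is zero for almost all places. After a change by $O(1)$, we have $w_v(s)\in\mathcal C$.

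\begin{lemma}\label{lem: direction}
(1) For $v$ outside finitely many places of $K$, the vector $w_v(s)$ is null for every torsion point $s$.

(2) Let $s_n$ be torsion points, and let $v_n$ be places over one place of $K$. If $w_n=w_{v_n}(s_n)$ satisfies $|w_n|\to\infty$ and $w_n/|w_n|\to w$, then $w$ is null.
\end{lemma}

\begin{proof}
We use the standard description of tame ramification along a simple normal crossing divisor on a regular scheme \cite[\S1.7]{De}. At a point of a stratum there are commuting local monodromies, one for each branch. They are constant along a connected stratum up to conjugacy and a common scaling of their logarithms. Inertia at a nearby point acts by their product, with exponents proportional to the valuations of the local equations.

(1) Fix $\ell$. Away from finitely many places, $(\bar S,D)$ has a smooth model with relative normal crossings, and $E\otimes\Z_\ell$ is lisse off the boundary. It is tame by Abhyankar's lemma. So the monodromy operator of inertia at $s$ is a nonzero multiple of $N(w_v(s))$. This operator kills a lift by Lemma \ref{lem: lift}.

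(2) Suppose that the place is archimedean. After conjugating the family and passing to a subsequence, the $s_n$ converge in $\bar S(\C)$. By Lemma \ref{lem: boundary}, the lifts $p$ and the vectors $N(y)p$ are bounded along the sequence. Hence $N(w)$ kills a limit of the $p$.

Suppose that the place is finite. Let $\mathfrak o$ be its complete local ring, and take $\ell$ invertible in $\mathfrak o$. Over a finite \'etale cover of $S$ trivializing $E/\ell^2E$, the monodromy is pro-$\ell$. Normalize a projective $\mathfrak o$-model of $\bar S$ in this cover. By de Jong \cite[Theorem 6.5]{dJ}, there is a regular projective alteration on which the preimage of $D$ and the special fiber form a simple normal crossing divisor. Our local system is tame along it.

Lift the $s_n$ to this alteration. After passing to a subsequence, their reductions lie in one connected stratum. Let $J$ index its branches, let $N'_j$ be the logarithms of monodromy, and let $w'_n\in\Q^J$ be the vector of valuations of the local equations. The coordinates of $w'_n$ at vertical branches are bounded. The intersection of the horizontal branches meets the generic fiber. Thus pulling back the $D_i$ defines a linear map $\psi$ from the horizontal face to a cone of $\mathcal C$, with $N'=N\circ\psi$ on that face up to conjugacy and scaling. Moreover $|\psi(w')|$ is comparable to $|w'|$ on this face, and $w_n=\psi(w'_{n,hor})+O(1)$ after scaling the valuation.

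We may assume that the rational points $w'_n/|w'_n|$ converge in $\R^J$ to a point $w'$. This point is horizontal, and $\psi(w')$ is a positive multiple of $w$. Let $W$ be a component of the Zariski closure of these points which contains $w'$. It is defined over $\Q$ and geometrically irreducible, since rational points are dense in it. By Lemmas \ref{lem: lift}, \ref{lem: rank} and \ref{lem: closure}, every point of $W_{\Q_\ell}$ is null for $N'$. So $\psi$ maps the horizontal points of $W$ into the null locus. This is an inclusion of constructible sets over $\Q$, and therefore it also holds for real points. Hence $w$ is null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: height}]
Take $f$ as in Lemma \ref{lem: Runge}, and choose $\varepsilon>0$ with $\ord_w(f)>\varepsilon$ on $\Delta_0$. Locally on $\bar S$, the function $f$ is a combination, with regular coefficients, of monomials in the $t_i$ lying in its Newton polyhedron. Hence
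\begin{equation*}
\log|f(s)|_v\leq-\ord_{w_v(s)}(f)+O(1).
\end{equation*}
For torsion points, Lemma \ref{lem: direction} turns this into
\begin{equation*}
\log|f(s)|_v\leq-\varepsilon|w_v(s)|+O(1).
\end{equation*}
If $f(s)\neq0$, the product formula shows that the height of $s$ with respect to $D$ is bounded. Since $A$ is ample and supported on $D$, the proposition follows.
\end{proof}

\section{The order of torsion}\label{sec: Galois}

In this section $A$ is a polarized abelian variety over a number field $K$, with Faltings height $h_F(A)$ and Tate module $H=\prod_\ell H_\ell$. We call a quantity \textit{small} if it is at most $C\max([K:\Q],h_F(A))^\kappa$, where $C$ and $\kappa$ depend only on $b=2\dim A$ and on the degree of the polarization. We use two theorems of Masser and W\"ustholz \cite{MW1}, \cite{MW2}, made explicit by Gaudron and R\'emond \cite{GR}.
\begin{itemize}
\item Every abelian variety $K$-isogenous to $A^b$ receives a $K$-isogeny of small degree from $A^b$.
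\item The discriminant of $\End(A)$ is small.
\end{itemize}
The discriminant may be taken for the trace form on $H_1$ or for the Rosati form, as the two agree up to sign.

\begin{proposition}\label{prop: order}
The order $n$ of a Galois invariant element of $(\End(H)\otimes\Q/\Z)(1)$ is small.
\end{proposition}

Step 1 below is a quantitative form of Faltings' theorem, in the spirit of \cite{GR}. The comparison of determinants in Steps 2 and 3 goes back to Serre and Faltings; see also \cite{LV}.

\begin{proof}
After an extension of bounded degree, all endomorphisms of $A$ are defined over $K$, and $K$ contains a Galois CM field $F$ of bounded degree which splits the center $F_0$ of $\End(A)_\Q$. Let $G=\Gal(\Qb/K)$, and let $\chi$ be the cyclotomic character.

\textit{Step 1.} Let $R\subset\End(H)$ be the closed subalgebra generated by $G$, and let $R'$ be the commutant of $\End(A)$. Under left multiplication, $\End(H)$ is the Tate module of $A^b$. For each $k$, the submodule $R+k!\End(H)$ is the Tate module of an isogenous variety. Hence it contains, with small index $M$, the image of an endomorphism of $A^b$. This image contains $M\cdot1$ and is stable under $R'$. So $MR'\subset R+k!\End(H)$. One value of $M$ occurs for infinitely many $k$, and for this value $MR'\subset R$.

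Fix $\ell$, and let $O$ be the ring of integers of a finite extension of $\Q_\ell$ splitting $\End(A)_\Q$. Let $\tilde H$ be the lattice generated by $H_\ell\otimes O$ under a maximal order containing $\End(A)\otimes O$. The discriminant of $\End(A)$ multiplies this order into $\End(A)\otimes O$. The order is a product of matrix algebras over $O$, so $\tilde H=\bigoplus P_i^{\mu_i}$, with commutant $\prod\End_O(P_i)$. The summands $P_i^{\mu_i}$ span the eigenspaces of $F_0$. After multiplying $M$ by the discriminant, we have $M\tilde H\subset H_\ell\otimes O$, and the image of $O[G]$ in $\End_O(P_i)$ contains $M\End_O(P_i)$. The integer $M$ is small and independent of $\ell$.

\textit{Step 2.} Put $n_1=n/\gcd(n,M^{b+2})$. Suppose that $\sigma\in G$ satisfies
\begin{equation}\label{eqn: det}
\det(\sigma|P_i)^{2c}=\chi(\sigma)^{c\,{\rm rk}P_i}\qquad\text{for all $\ell$ and $i$},
\end{equation}
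for some integer $c\geq1$. We claim that $\chi(\sigma)^{2c\cdot b!}\equiv1\pmod{n_1}$.

Let $\ell$ divide $n_1$, and let $\ell^k$ be the $\ell$-part of $n$. The invariant element gives $u\in\End(H_\ell)$, not divisible by $\ell$, with $\tau u\equiv\chi(\tau)^{-1}u\tau\pmod{\ell^k}$ for all $\tau\in G$. The map $Mu$ preserves $\tilde H$, and its content in $\End(\tilde H)$ divides $M^2$. Dividing a suitable block by this content, we obtain a primitive map $y\colon P_i\to P_j$ with
\begin{equation*}
\tau y\equiv\chi(\tau)^{-1}y\tau\pmod{\ell^kM^{-2}}.
\end{equation*}
The module $yP_i+\ell^kM^{-2}P_j$ is $G$-stable and contains a primitive vector. So it contains $MP_j$ by Step 1. By Nakayama's lemma, $yP_i\supset MP_j$. The same argument applies to the transpose of $y$. Hence $P_i$ and $P_j$ have the same rank $e$, and $\det y$ divides $M^e$. Taking determinants gives
\begin{equation*}
\det(\sigma|P_j)\equiv\chi(\sigma)^{-e}\det(\sigma|P_i)\pmod{\ell^kM^{-b-2}},
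\end{equation*}
and the claim follows from \eqref{eqn: det}.

\textit{Step 3.} The determinant of $H_\Q$ over $F_0$ is an algebraic Hecke character whose infinity type is given by $\Lie A$ (see \cite[\S3]{LV}). That is, for each finite id\`ele $z$ of $K$ there is $\epsilon(z)\in F_0^\times$ such that its Artin symbol $\sigma$ satisfies
\begin{equation*}
{\det}_{F_0}(\sigma|H_\Q)=\epsilon(z)\,{\det}_{F_0}(z|\Lie A)^{-1}.
\end{equation*}
Since $F$ splits $F_0$, we have $\Lie A\simeq W\otimes_FK$ for an $F_0\otimes F$-module $W$. So the last determinant equals ${\det}_{F_0}(N_{K/F}z|W)$.

Let $\Theta$ be the group of $a\in\hat\Z^\times$ such that $N_{K/F}z\in a^{-1}F^\times$ for some $z$. By class field theory, $\Theta$ has index at most $[K:F]$. For such $a$ and $z$ we have $\chi(\sigma)=a^{[F:\Q]}$. On a factor of $F_0$ over which $H_\Q$ has rank $e$, we get
\begin{equation*}
{\det}_{F_0}(\sigma|H_\Q)=\zeta\,a^{e[F:\Q]/2},
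\end{equation*}
with $\zeta$ in that factor. This $\zeta$ is a unit at every finite place. The polarization gives $\det\cdot\overline{\det}=\chi^e$, so $\zeta\bar\zeta=1$. Hence $\zeta$ is a root of unity of bounded order, and \eqref{eqn: det} holds with a bounded $c$.

By Step 2, a bounded exponent kills the image of $\Theta$ in $(\Z/n_1)^\times$. This image therefore has $O(n_1^{1/4})$ elements. Since $\#(\Z/n_1)^\times\gg n_1^{3/4}$, we obtain $n_1\ll[K:\Q]^2$. Thus $n$ is small.
\end{proof}

\section{Counting torsion specializations}\label{sec: count}

We now assemble the proof of Theorem \ref{thm: main}. By Proposition \ref{prop: split}, we may shrink $S$ so that it is affine and has no split subvariety. Let $\Sigma\subset S(\C)$ be the set where $(\xi_s)_{ind}$ is torsion. It is stable under ${\rm Aut}(\C/K)$.

We use the following form of the Pila--Wilkie theorem \cite[Corollary 7.2]{HP}. Let $\mathcal Z\subset\R^a\times\R^b$ be definable in $\R_{an}$, and let $\varepsilon>0$. Then there is a constant $C$ with the following property. Suppose that the points of $\mathcal Z$ whose first coordinate is rational of height $\leq H$ have more than $CH^\varepsilon$ different second coordinates. Then $\mathcal Z$ contains a real analytic arc whose first projection is semialgebraic and whose second projection is nonconstant.

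\begin{proposition}\label{prop: count}
Every subset of $\Sigma\cap S(\Qb)$ of bounded height is finite.
\end{proposition}

\begin{proof}
Let $s$ belong to such a subset, and put $d=[K(s):K]$. By Northcott's theorem it is enough to bound $d$. Since the height is bounded, half of the conjugates of $s$ over $K$ lie in a fixed compact subset of $S(\C)$. Cover this subset by finitely many closed coordinate balls, and trivialize $E$ on each. The Faltings height of $\mathcal A_s$ is also bounded, so the word ``small'' from \S\ref{sec: Galois} now means $O(d^\kappa)$.

Suppose that $s$ lies in one of the balls, and put $L=\NS(X_s)_\Q\cap T_\Q$. By the discriminant bound and Minkowski's theorem, $\End(\mathcal A_s)_\Q$ is spanned by endomorphisms of small Rosati norm. The orthogonal projection $\End(H_1)_\Q\to T_\Q(1)$ for the trace form is a flat morphism of Hodge structures, and it maps $\End(\mathcal A_s)_\Q$ onto $L$. On a ball, the Hodge norms are comparable to fixed norms. So $L$ has a basis $n_1,\dots,n_k\in T$ with small coordinates. Consequently there is a small integer $\delta$ with $\delta\,{\rm pr}(T^\vee)\subset T$, where ${\rm pr}$ is the orthogonal projection to $L^\perp$.

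Fix an integral lift $e$. Write the lift of Lemma \ref{lem: lift} as the class of $x_0=e+u$, with $u\in L^\perp$ rational. Since this class is real and lies in $F^2$, we have $u={\rm pr}(x^{can}-e)$. The map ${\rm pr}$ is orthogonal for the Hodge norm, so $u$ is bounded. For $\sigma\in\Gal(\Qb/K(s))$ we have $\sigma u-u=-{\rm pr}(\sigma e-e)$. Hence $\delta u$ is an invariant element of $(T\otimes\Q/\Z)(2)$. By \S\ref{ssec: KS}, this group maps to $(\End(H_1)\otimes\Q/\Z)(1)$ with a fixed finite kernel. Proposition \ref{prop: order} shows that $u$ has small denominator. Thus the rational point $(n_1,\dots,n_k,x_0)$ has height $O(d^\kappa)$.

For each ball and each $k$, let $\mathcal Z$ be the set of pairs $((n_1,\dots,n_k,x_0),s)$ such that the $n_i\in T_\R$ are independent, $x_0$ is a real lift, and
\begin{equation*}
F^2E_s\in V(\langle n_1,\dots,n_k\rangle_\C,\,x_0).
\end{equation*}
It is definable in $\R_{an}$. The above applies to every conjugate of $s$ in the compact set. So one of these finitely many sets contains points over $\gg d$ conjugates, with first coordinate rational of height $O(d^\kappa)$. If $d$ is large, we obtain an arc in $\mathcal Z$ as in the counting theorem.

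After restricting the arc, its first projection lies in a complex algebraic curve $\Gamma$, and its second projection extends to a nonconstant holomorphic disc $\gamma$. Let $Y$ be the Zariski closure of $\gamma$. A point of $\Gamma$ gives, by projection, a subspace $\bar L\subset T_{Y,\C}$ and a lift $\bar x_0\in E_{Y,\C}$. Along the real arc, the period point of $E_Y$ lies in $V(\bar L,\bar x_0)$. There $\bar L^\perp$ contains $\omega$ and $\bar\omega$, so it is not totally isotropic. By \eqref{eqn: dim V}, the union of the sets $V(\bar L,\bar x_0)$ over the points of $\Gamma$ with this last property has dimension at most $m_Y-1$. Its Zariski closure contains the period image of the arc, and hence that of $\gamma$. By Lemma \ref{lem: AS}, $Y$ is split, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose that $s\in\Sigma$ is not algebraic, and let $Y$ be its Zariski closure over $\Qb$. The very general points of $Y$ are conjugate to $s$, so $Y$ is split. This is impossible, which proves (1). Assertion (2) is Proposition \ref{prop: count}.

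A point at which $\xi_s$ is torsion modulo $\Lambda\otimes\C^*$ belongs to $\Sigma$, so it is algebraic. By Propositions \ref{prop: height} and \ref{prop: count}, only finitely many such points lie outside a proper closed subvariety. Removing this subvariety and these points gives $S^\circ$.

Finally, suppose that the set in (3) is infinite, and let $Y'$ be a positive-dimensional component of its Zariski closure. Then $Y'$ has the same generic Picard rank as $Y$, and it is not split. The first assertion of the theorem, applied to the smooth locus of $Y'$, says that our set is not dense in $Y'$. This contradiction proves (3).
\end{proof}

\section{The cycles attached to plane sextics}\label{sec: sextic}

To deduce Theorem \ref{thm: sextic}, we must exclude split curves in families of marked sextics. For this we use the genus one fibration $X_B\to\proj^1$ given by the lines through $q_2$. As noted in \cite[\S4.3]{MS}, the divisor $Z_0+Z_1$ is a fiber of type $I_2$. We place it over $t=\infty$. The exceptional curve $Z_2$ over $q_2$ is a bisection, and all other exceptional curves lie in fibers.

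\subsection{Split curves}

\begin{proposition}\label{prop: curve}
Consider a family of marked sextics over a curve $Y$ with nonconstant period map. Suppose that $\rho(X_y)=r(B_y)$ and that $\nu_{tr}(\xi_y)$ is torsion for very general $y$. Then $r(B_y)\geq19$ for such $y$.
\end{proposition}

\begin{proof}
We shrink $Y$ freely, and $y$ is very general. The space $\NS(X_y)_\Q$ is spanned by $Z_2$ and the fiber components. The Jacobian fibration $J_y$ is a $K3$ surface with the same fiber types and the same rational transcendental Hodge structure \cite[Chapter 11]{Hu}. Hence its Mordell--Weil group is finite.

Let $U_y\subset X_y$ be the complement of the singular fibers. Restriction to a smooth fiber splits off the class of $Z_2$ from $H^2(U_y,\Q)$. Thus $E_\Q$ embeds in $H^2(U_y,\Q)$. By assumption it contains a monodromy invariant rational lift in $F^2$. This lift is represented by a logarithmic $2$-form $\Omega_y$ whose residue is nonzero along $Z_0+Z_1$ and zero along the other fibers. Therefore
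\begin{equation*}
\Omega_y=(at+b)\,\omega,\qquad a\neq0.
\end{equation*}
Let $U$ be the total space of the $U_y$. Since $Y$ is an affine curve, invariant classes come from $H^2(U)$. By strictness, our class comes from $F^2H^2(U)$. So the $\Omega_y$ are the restrictions of one closed algebraic $2$-form $\Omega$ on $U$.

Where $at+b\neq0$, the kernel of $\Omega$ is spanned by a holomorphic vector field lifting $\partial/\partial y$. The derivative of $t$ along this field is constant on each compact fiber. Hence the flow maps the genus one fibers isomorphically to one another. It preserves $\Omega$ and the $j$-invariant, which is nonconstant in $t$. Write $\Omega_y=dj\wedge\varpi$, with $\varpi$ a holomorphic $1$-form on the fibers. The Weierstrass invariants $g_2,g_3$ of the period lattice of $\varpi$ are rational functions of $(t,y)$ which are constant along the flow. So the image of $(g_2,g_3)$ is a curve. Let $C$ be its smooth projective model, and let $R_y\colon\proj^1\to C$ be the induced map.

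Let $X'\to C$ be the minimal elliptic surface $v^2=4u^3-g_2u-g_3$. It does not depend on $y$. The surface $J_y$ is birational to the base change of $X'$ by $R_y$, and $\Omega_y$ corresponds to the pullback of $\Omega'=dj\wedge du/v$.

If $X'$ had a nonzero holomorphic $2$-form, then $at+b=\Omega_y/\omega$ would be a function on $C$. Then $\deg R_y=1$ and $J_y\simeq X'$, contradicting the variation of periods. So $X'$ is a rational elliptic surface and $\deg R_y\geq2$.

A rational $2$-form is regular near a fiber if and only if it is square integrable there, and this property is unchanged by a finite base change. Since $\Omega_y$ has a pole only over $\infty$, the map $R_y$ is totally ramified at $\infty$. As $j$ has a double pole there, $\deg R_y=2$.

Let $\mathfrak f$ denote the number of singular fibers of an elliptic surface, with additive fibers counted twice. The Mordell--Weil group of $X'$ is finite, so the Shioda--Tate formula gives $\mathfrak f(X')=4$. The fiber of $X'$ over $R_y(\infty)$ is singular. Hence $\mathfrak f(J_y)\leq1+2\cdot3=7$. The same formula for $J_y$ gives $22-\rho(J_y)=\mathfrak f(J_y)-4\leq3$.
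\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{thm: sextic}]
The marked sextics form a variety over $\Qb$ with an action of ${\rm PGL}_3$. By Noetherian induction, there are finitely many locally closed $\Qb$-subvarieties whose union meets every orbit in a nonempty finite set. We may assume that $r(B)$ is constant on each of them, and that each carries, after a finite \'etale cover, the family of surfaces $X_B$ and of cycles $\xi_B$. A $K3$ surface has only countably many double plane models. So the period maps have discrete fibers, by the Torelli theorem.

Suppose that one of these varieties contains infinitely many points with $\rho=r(B)\leq18$ and $(\xi_B)_{ind}$ torsion. The set of these points is stable under ${\rm Aut}(\C/\Qb)$. Its Zariski closure thus has a positive-dimensional component $Y$ defined over $\Qb$, of generic Picard rank $r(B)$. By Theorem \ref{thm: main}, applied to the smooth locus of $Y$, the variety $Y$ must be split. A curve in $Y$ through a smooth point of Picard rank $r(B)$ then contradicts Proposition \ref{prop: curve}.
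\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: MS}]
Take a smooth irreducible $\Qb$-subvariety $S$ of the space of marked sextics of the family, which meets the ${\rm PGL}_3$-orbits in finite sets and whose saturation is dense. The generic Picard rank is $r=r(B)\leq18$, so $S$ is not split by Proposition \ref{prop: curve}. Apply Theorem \ref{thm: main}. The saturation of $S^\circ$ is constructible and dense, so it contains a dense open set.
\end{proof}

\subsection{Sharpness}\label{ssec: example}

Let $B$ be a marked sextic with equation $f(x^2,y,z)=0$ and $\overline{q_1q_2}=\{x=0\}$. The map $(x,w)\mapsto(-x,w)$ on the double plane $w^2=f$ induces a non-symplectic involution $\sigma$ of $X_B$. It fixes $Z_0$ pointwise and preserves $Z_1$. Hence $\sigma^*\xi_B-\xi_B$ is decomposable. On the other hand, $\xi_B+\sigma^*\xi_B$ is pulled back from the smooth rational surface $X_B/\sigma$, on which every $(2,1)$-cycle is decomposable. Therefore
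\begin{equation*}
2(\xi_B)_{ind}=0.
\end{equation*}
The sextics of this form with exactly two nodes depend on $9$ moduli and have $r(B)=3$. So Theorem \ref{thm: sextic} fails without the condition $\rho(X_B)=r(B)$.

Now take
\begin{equation*}
B\colon\ (x^2-y^2)(x^2-z^2)(x^2-ay^2-2byz-az^2)=0,\qquad b^2=a(a-1),
\end{equation*}
with $q_1=(0:0:1)$ and $q_2=(0:1:0)$. For general $a$, this is the union of four lines and a conic tangent to all of them. It has six nodes and four tacnodes, so $r(B)=19$. These sextics have one modulus, and hence $\rho(X_B)=19$ for very general $a$. All of them have $2(\xi_B)_{ind}=0$. Thus the bound $18$ in Theorem \ref{thm: sextic} cannot be raised.

\end{document}
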